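\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\om}{\varOmega}
\newcommand{\oh}{{\varOmega_h}}
\newcommand{\omb}{\overline{\varOmega}}
\newcommand{\dD}{\partial_D\varOmega}
\newcommand{\dN}{\partial_N\varOmega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\hX}{\hat X}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title[DPG methods with almost no enrichment]
{Stability of the DPG method with \\ almost no test space enrichment}
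\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The discontinuous Petrov-Galerkin (DPG) method is usually analyzed
  with element-wise Fortin operators, which call for a test degree
  that grows with the space dimension. This paper shows that one extra
  degree, on an arbitrarily small fraction of the elements, is
  enough. The result holds for scalar second order elliptic operators
  on Lipschitz polytopes, in every dimension and for every trial
  degree, on fine meshes from a class that includes quasi-uniform and
  algebraically graded ones. Three consequences are obtained. First,
  the method inherits the stability of the boundary value problem, for
  the Helmholtz equation at a fixed number of points per wavelength.
  Second, its built-in error estimator is reliable, up to data
  oscillation of arbitrarily high order. Third, the saturation
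  assumption for an increase of the degree by one holds in every
  dimension. The proof replaces bubble functions by unique continuation.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper asks how small the test space of the discontinuous
Petrov-Galerkin (DPG) method can be. The ideal method minimizes the
residual in the dual norm of a broken Sobolev space, and this gives it
two defining properties. It is stable whenever the boundary value
problem is, and the minimized residual estimates the error. The
practical method takes the dual norm over polynomials only. We show
that both properties survive a much greater reduction of their degree
than the existing theory allows.

To fix ideas, consider the primal method~\cite{DG13} on a simplicial
mesh in $d$ dimensions, with a solution of degree $k$, a flux of degree
$k-1$, and test functions of degree $k_v$. The standard
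analysis~\cite{GQ14,CDG14,CDG16} builds a Fortin operator on each
element out of bubble functions, and needs the degrees in the first two
rows of Table~\ref{tab:degrees}. Smaller subspaces of these polynomial
spaces are constructed in~\cite{FH24}, and the lowest order case can be
handled with linear test functions~\cite{CGHW14}. Bouma,
Gopalakrishnan and Harb~\cite{BGH14} proved that $k_v=k$ retains the
optimal rates for the Laplace equation in the plane when $k$ is odd.
Their argument relies on coercivity and does not give an error
estimator. Computations are known to be stable with very modest
enrichment~\cite{VFMD18}, and the possibility of proving stability
without local Fortin operators is raised among the open issues
in~\cite{CDG16}. The gap cannot be closed element by element: on a
tetrahedron there is no Fortin operator into polynomials of degree
$k+1$ once $k\ge 7$ (Example~\ref{ex:nofortin}).

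\begin{table}[h]
  \centering
  \caption{Test degrees giving stability and error control}
  \label{tab:degrees}
  \begin{tabular}{|l|l|}
    \hline
    & $k_v$ \\ \hline
    Local Fortin operator, Laplace equation & $k+d-1$ on all elements \\
    Local Fortin operator, Helmholtz equation & $k+d+1$ on all elements \\
    This paper, both equations & $k+1$ on a small fraction, $k$ elsewhere
    \\ \hline
  \end{tabular}
\end{table}

Our main result is Theorem~\ref{thm:main}. On quasi-uniform meshes it
says the following. Given $\veps>0$, one can raise the test degree from
$k$ to $k+1$ on at most a fraction $\veps$ of the elements so that, on
all fine meshes, the discrete dual norm of the residual controls its
true dual norm, up to oscillation. The constant does not depend on how
well posed the problem is. Hence the fields computed by the primal and
the ultraweak methods obey the error bound of the ideal method up to a
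constant, and the built-in estimator is reliable. For the Helmholtz
equation with wavenumber $\kappa$, all that is needed is that $\kappa h$
lie below a fixed number. By contrast, the known conditions for the
Galerkin method force $\kappa h\to0$ as $\kappa\to\infty$~\cite{GS25}. We
also show that, for conforming test spaces, $\veps$ cannot tend to zero
with $h$.

The same theorem bears on an older question. The saturation
assumption~\cite{BW85,BEK96} states that raising the degree by one
reduces the Galerkin error by a fixed factor. It was justified up to
data oscillation, for linear elements on triangles, in~\cite{DN02};
see~\cite{CGG16} for mesh refinement, and~\cite{CNSV17,DL26} for the
dependence on the degree on triangles. The proofs known to us test the
residual with functions of high enough degree to detect each facet jump
separately, and in $d$ dimensions this takes degree $k+d-1$. We obtain
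saturation with degree $k+1$ for all $d$ and $k$.

The idea is as follows. Suppose a piecewise polynomial of degree $k$
has no residual against test functions of degree $k$ on a patch of many
elements. Then it is close to an analytic function. If it also has no
residual against degree $k+1$ on a small part of the patch, then that
analytic function must be a polynomial there, and so on the whole
patch. Polynomial residuals are easy to detect. Several ingredients are
classical. The interior estimate is a variant of that of Nitsche and
Schatz~\cite{NS74}, and it is played against a lower bound for
polynomial approximation of the kind found in~\cite{LXX14}. Proving
decay of an excess by compactness, and absorbing it by a covering, are
devices from regularity theory~\cite{AL87,Si97}. Eliminating the flux
by restricting the test functions is taken from~\cite{BGH14}.

The results have limits. The required fineness comes from a compactness
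argument and is not explicit, and the constants depend on $k$ and
$\veps$. General shape regular meshes are covered only after a fixed
number of uniform refinements. We estimate the fields and not the
interface flux, which need not be unique. Finally, our Helmholtz bounds
contain the stability constant of the problem, as those of the ideal
primal method do. Removing that factor is a different question, treated
in~\cite{MS23} with a test degree that grows like $\log\kappa$.

Section~\ref{sec:general} states and proves the residual estimate.
Section~\ref{sec:dpg} applies it to the two DPG methods and to
saturation. Section~\ref{sec:limits} gives the negative results.

\section{General results} \label{sec:general}

Let $\om\subset\RRR^d$, $d\ge2$, be a bounded connected Lipschitz
polytope. Fix a triangulation of $\partial\om$ and call its closed
$(d-1)$-simplices \emph{sides}. Let $\dD$ be the union of some of the
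sides, possibly none, and $\dN$ the union of the others. Functions are
complex-valued, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\om)$,
and a star denotes the space of continuous conjugate-linear
functionals. On $V=\{v\in H^1(\om): v=0 \text{ on }\dD\}$ set
\[
  a(v,\vp)=(A\nabla v,\nabla\vp)+(\beta\cdot\nabla v+cv,\vp)
  +(\alpha v,\vp)_{\dN}.
\]
Here $A$ is real and symmetric with eigenvalues in
$[\lambda^{-1},\lambda]$, and for some $\kappa\ge1$,
\begin{equation} \label{eq:coef}
  |A(x)-A(y)|\le\kappa|x-y|,\qquad |\beta|\le\kappa,\qquad
  |c|\le\kappa^2,\qquad |\alpha|\le\kappa .
\end{equation}
The space $V$ and its subspaces carry the norm
$\|v\|_\kappa^2=\|\nabla v\|^2+\kappa^2\|v\|^2$. The Helmholtz
impedance problem is the case $A=I$, $\beta=0$, $c=-\kappa^2$,
$\alpha=-i\kappa$. Wellposedness is not assumed in this section.

We use four elementary properties of Lipschitz polytopes. There are
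constants $r_0,c_0\in(0,1]$, $M$, and $\varLambda\ge4M+9$ such that the
following hold for $x\in\omb$ and $r\le r_0$.
\begin{enumerate}[\quad(G1)\;]
\item $B(x,r)\cap\om$ contains a ball of radius $c_0r$. If $x$ lies on
  a side $F$, then $B(x,r)$ also contains a ball of radius $c_0r$ that
  is centered on $F$ and meets no other side.
\item If $x$ and $y$ lie on sides $F$ and $F'$ and $|x-y|\le r_0$,
  there is a $p\in F\cap F'$ with $|x-p|+|p-y|\le\varLambda|x-y|$.
\item Any $x,y\in\omb$ are joined by a path in $\omb$ of length at most
  $\varLambda|x-y|$.
\item In suitable Cartesian coordinates centered at $x$, the set
  $\om\cap B(x,r_0)$ is the part of the ball where $y_d>\psi(y')$, with
  $\psi(0)\le0$ and $\psi$ Lipschitz with constant $M$.
\end{enumerate}

\subsection{Meshes and test spaces}

Let $\oh$ be a conforming shape regular simplicial mesh of $\om$ such
that $\dD$ is a union of mesh facets. Let $h_K$ be the diameter of
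$K\in\oh$. Fix integers $m\ge k\ge1$. Some elements are declared
\emph{enriched}, and we put
\begin{align*}
  S&=\{v\in V: v|_K\in P_k \text{ for all }K\},\\
  W&=\{v\in V: v|_K\in P_{k+1}\text{ if $K$ is enriched, and }
     v|_K\in P_k\text{ otherwise}\}.
\end{align*}
The Lagrange interpolant of degree $j$ is denoted by $I_j$. Unless
stated otherwise, the constant in $\lesssim$ depends only on $\om$, its
sides, the shape regularity, $\lambda$, $k$ and $m$.

The following assumption has two parameters $\gamma,N\ge1$. It says
that each patch of about $N$ layers of its largest elements contains a
small ball of enriched elements of comparable size.

\begin{assumption} \label{asm:mesh}
  There is a function $\rho:\omb\to(0,\infty)$ with Lipschitz constant
  $\theta=1/(4\varLambda^2)$ such that
  \begin{enumerate}[\quad a)\;]
  \item $Nh_K\le\rho(x)$ whenever $x\in K\in\oh$, and
  \item for every $x\in\omb$, the set $B(x,\rho(x))\cap\om$ contains a
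    ball of radius $\rho(x)/\gamma$ such that each element $K$ meeting
    this ball is enriched and has $h_K\ge\rho(x)/(\gamma N)$.
  \end{enumerate}
\end{assumption}

\begin{example} \label{ex:meshes}
  In the following cases the assumption holds with $\gamma$ independent
  of $N$, and $\max\rho\le CNh$, once $Nh$ is small.

  i) \emph{Quasi-uniform meshes of size $h$, with sparse enrichment.}
  Take $\rho=Nh$, any sufficiently large $\gamma$, and $N\ge\gamma$.
  Choose a maximal $\rho/2$-separated set of points $y_j\in\omb$. By
  (G1), each $B(y_j,\rho/2)\cap\om$ contains a ball of radius
  $\rho/\gamma$. Enrich only the elements that meet these balls. Every
  $B(x,\rho)$ contains some $B(y_j,\rho/2)$, so (b) holds. The
  enriched elements lie in $O(\rho^{-d})$ balls of radius
  $2\rho/\gamma$, so they form a fraction $O(\gamma^{-d})$ of the mesh.
  In particular, $\dim W\le(1+C\gamma^{-d})\dim S$.

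  ii) \emph{Graded meshes.} Let $Z\subset\partial\om$ be closed, for
  instance a set of corners and edges, and let $0\le\mu<1$. Suppose
  $h_K$ is comparable to $h\,(h_K+\dist(K,Z))^\mu$ and all elements are
  enriched. Take $\rho(x)=C_0Nh\,(t+\dist(x,Z))^\mu$ with $C_0$ large
  and $C_0Nh\,t^{\mu-1}=\theta$. Then $\rho$ is $\theta$-Lipschitz and
  (a) holds. Also $\theta t\le\rho(x)\le\theta(t+\dist(x,Z))$. Hence on
  the concentric half of the ball given by (G1), the distance to $Z$ is
  at least a fixed multiple of $t+\dist(x,Z)$. This gives (b).

  iii) \emph{Refinements of arbitrary meshes.} Take any shape regular
  mesh, and let $H$ be a continuous piecewise linear function
  comparable to its local element size. Then $H$ has a bounded
  Lipschitz constant. Refine uniformly $j$ times, so that the local
  size is comparable to $2^{-j}H$, and enrich all elements. Then
  $\rho=C_0N2^{-j}H$ will do as soon as $2^j\ge CN$.
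\end{example}

\subsection{A residual estimate}

For a ball $B=B(x,r)$ with $x\in\omb$, let $B^*=B(x,\varLambda r)$ and
\[
  \|v\|_B^2=\|\nabla v\|_{L^2(B\cap\om)}^2+r^{-2}\|v\|_{L^2(B\cap\om)}^2 .
\]
Let $V(B)$ and $W(B)$ consist of the functions in $V$ and $W$ whose
support is contained in $B$, with the norm $\|\cdot\|_B$. Let $\PP$ be
the space of \emph{polynomial functionals}
\begin{equation} \label{eq:pi}
  \pi(\vp)=(g,\vp)+\sum_{F\subset\dN}(g_F,\vp)_F,\qquad
  g\in P_m(\RRR^d),\quad g_F\in P_m(F).
\end{equation}

By the Vitali lemma there are finitely many $x_i\in\omb$ such that,
with $\rho_i=\rho(x_i)$, the balls $B(x_i,\rho_i/2)$ cover $\omb$ and
the balls $B(x_i,\rho_i/10)$ are disjoint. Put $B_i=B(x_i,\rho_i)$.
Since $|\rho-\rho_i|\le\rho_i/4$ on $B_i^*\cap\omb$, the sets
$B_i^*\cap\omb$ have bounded overlap. For $\ell\in V^*$ define
\[
  \osc(\ell)^2=\sum_i\min_{\pi\in\PP}\|\ell-\pi\|_{V(B_i^*)^*}^2 .
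\]
This vanishes for polynomial data. If $\ell=(f,\cdot)$ with
$f\in H^{m+1}(\om)$, it is $O(\max\rho^{m+2})$, and $m$ is at our
disposal. Next, let $d_i(\cdot)$ be the $L^\infty$ distance of a
coefficient to $P_{m-k}$ on $B_i^*\cap\om$. For $\alpha$, take the
largest such distance on the sets $B_i^*\cap F$, $F\subset\dN$. Define
\[
  \osc(a)=\max_i\big(d_i(A)+\kappa^{-1}d_i(\beta)+\kappa^{-2}d_i(c)
  +\kappa^{-1}d_i(\alpha)\big).
\]
This vanishes for constant coefficients, and is
$O(\max\rho^{m-k+1})$ for smooth ones.

\begin{theorem} \label{thm:main}
  There are constants $c_1>0$ and $C_1\ge1$, depending only on $\om$,
  its sides, the shape regularity, $\lambda$, $k$ and $m$, and a number
  $N_0$ depending also on $\gamma$, with the following property.
  Suppose Assumption~\ref{asm:mesh} holds with $N\ge N_0$, and
  $\kappa\max\rho\le c_1N^{-k-1}$. Then, with $C_*=C_1N^{k+1}$,
  \begin{equation} \label{eq:main}
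    \|\ell-a(v,\cdot)\|_{V^*}\le C_*\big(\|\ell-a(v,\cdot)\|_{W^*}
    +\osc(\ell)+\osc(a)\|v\|_\kappa\big)
  \end{equation}
  for all $\ell\in V^*$ and $v\in S$.
\end{theorem}

In Example~\ref{ex:meshes} one fixes $\gamma$ and then $N$. The constant
$C_*$ is then fixed, and the remaining condition is that $\kappa h$ be
below a fixed number. The rest of this section proves the theorem.

\subsection{Polynomial functionals}

We begin with two local bounds. Let $B=B(x,r)$ with $r\le1$. If
$w\in H^1(\om)$ and $\vp\in V(B)$, the trace inequality in
$W^{1,1}(\om)$, applied to $w\bar\vp$, gives
\begin{equation} \label{eq:trace}
  \|w\bar\vp\|_{L^1(\partial\om)}\lesssim
  \big(r\|\nabla w\|_{L^2(B\cap\om)}+\|w\|_{L^2(B\cap\om)}\big)\|\vp\|_B .
\end{equation}
Hence, if $a'$ is a form like $a$ whose coefficients are bounded on $B$
by the numbers $A',\beta',c',\alpha'$, then
\begin{equation} \label{eq:cont}
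  \|a'(w,\cdot)\|_{V(B)^*}\lesssim
  (A'+r\beta'+r\alpha')\|\nabla w\|_{L^2(B\cap\om)}
  +(rc'+\alpha')\|w\|_{L^2(B\cap\om)} .
\end{equation}

For $\pi$ as in~\eqref{eq:pi}, extend each $g_F$ to a polynomial on
$\RRR^d$ that is constant in the direction normal to $F$, and set
\[
  |\pi|_B=r^{d/2}\Big(r\sup_B|g|+\sum_{F\cap B\ne\emptyset}\sup_B|g_F|\Big).
\]

\begin{lemma} \label{lem:poly}
  There is an $N_1$ such that, if $2r\le r_0$ and all elements meeting
  $2B=B(x,2r)$ have $h_K\le r/N_1$, then
  \[
    \|\pi\|_{V(B)^*}\lesssim|\pi|_B\lesssim\|\pi\|_{W(2B)^*}
    \qquad\forall\,\pi\in\PP .
  \]
\end{lemma}
\begin{proof}
  The first bound follows from the Cauchy-Schwarz inequality
  and~\eqref{eq:trace} with $w=\vp$. For the second, dilate so that
  $r=1$ and write $|g|$ for any norm on $P_m$. Let $\chi\ge0$ be a
  standard bump function supported in the concentric half of a ball of
  radius $c_0$ in $B\cap\om$. For $N_1$ large, $\vp=I_1(\chi g)$ lies in
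  $W(2B)$, vanishes on $\partial\om$, and satisfies
  \[
    |\pi(\vp)|\ge\int\chi|g|^2-C|g|^2/N_1\gtrsim|g|^2,\qquad
    \|\vp\|_{2B}\lesssim|g| .
  \]
  So $|g|\lesssim\|\pi\|_{W(2B)^*}$. If a side $F\subset\dN$ meets $B$,
  then by (G1) there is a ball of radius $c_0$ in $2B$ that is centered
  on $F$ and meets no other side. Take $\chi$ supported in its
  concentric half and $\vp=I_1(\chi g_F)$. Then
  $|(g_F,\vp)_F|\gtrsim|g_F|^2$, $|(g,\vp)|\lesssim|g|\,|g_F|$ and
  $\|\vp\|_{2B}\lesssim|g_F|$, which bounds $|g_F|$.
\end{proof}

\subsection{Interior rigidity}

The next lemma is the only place where the extra degree is used.

\begin{lemma} \label{lem:interior}
  Let $D$ be a ball and let $h_n\to0$. For each $n$, let $D$ be covered
  by a mesh whose elements have diameters in $[h_n/(2\gamma),h_n]$,
  with uniform shape regularity. Let $z_n$ be continuous and piecewise
  of degree $k$ on this mesh, and let $A_n$ be a constant real symmetric
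  matrix with eigenvalues in $[\lambda^{-1},\lambda]$. Suppose that
  $z_n\rightharpoonup z$ in $H^1(D)$, that $g_n$ is bounded in $P_m$,
  and that
  \begin{equation} \label{eq:intres}
    |(g_n,\vp)_D-(A_n\nabla z_n,\nabla\vp)_D|\le Ch_n^{k+1}\|\vp\|_{H^1(D)}
  \end{equation}
  for all continuous $\vp$ that are piecewise of degree $k+1$ and
  compactly supported in $D$. Then $z$ is a polynomial of degree at most
  $k$ near the center of $D$.
\end{lemma}
\begin{proof}
  In this proof constants may depend on anything but $n$, and $n$ is
  large. Write $h=h_n$. Let $R=g_n+\dive A_n\nabla z_n$ as a
  distribution, and let $\nu(D')=\|R\|_{H^{-1}(D')}$ for balls $D'$
  concentric with $D$. Then $\nu(D)\lesssim1$.

  Fix concentric balls $D_3\Subset D_2\Subset D_1\subseteq D$ and put
  $\nu=\nu(D_1)$. Take $\chi\in C_c^\infty(D_1)$ equal to $1$ on $D_2$.
  Let $e$ be the convolution of $\chi R$ with the fundamental solution
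  of $-\dive A_n\nabla$. This convolution gains two derivatives locally,
  uniformly in $n$ by a linear change of variables. Thus
  $\|e\|_{H^1(D_1)}\lesssim\|\chi R\|_{H^{-1}(\RRR^d)}$ and
  $\|e\|_{L^2(D_1)}\lesssim\|\chi R\|_{H^{-2}(\RRR^d)}$. For
  $\xi\in H^2(\RRR^d)$, let $\xi_h$ be the piecewise linear Scott-Zhang
  interpolant~\cite{SZ90} of $\chi\xi$. It is supported in $D_1$, and
  by~\eqref{eq:intres},
  \[
    |R(\chi\xi)|\le|R(\chi\xi-\xi_h)|+|R(\xi_h)|
    \lesssim(h\nu+h^{k+1})\|\xi\|_{H^2(\RRR^d)} .
  \]
  Therefore
  \begin{equation} \label{eq:e}
    \|e\|_{H^1(D_1)}\lesssim\nu,\qquad
    \|e\|_{L^2(D_1)}\lesssim h\nu+h^{k+1}.
  \end{equation}
  On $D_2$ we have $-\dive A_n\nabla e=R$. So $w=z_n+e$ solves
  $-\dive A_n\nabla w=g_n$ there. By interior regularity, $w$ is bounded
  in $C^{k+2}$ on compact subsets of $D_2$, uniformly in $n$.

  Let $\omega$ be the piecewise linear interpolant of a fixed smooth
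  cutoff, so that $0\le\omega\le1$, $\omega=1$ on $D_3$, and $\omega$ is
  supported in a fixed compact subset of $D_2$. Since $\omega z_n$ is
  piecewise of degree $k+1$, the function
  $\vp=I_{k+1}(\omega w)-\omega z_n$ is admissible in~\eqref{eq:intres}.
  Moreover $\omega e-\vp=\omega w-I_{k+1}(\omega w)$. Since $\omega$ is
  affine on each element with bounded gradient, this difference is
  $O(h^{k+1})$ in $H^1$. Using~\eqref{eq:intres} and~\eqref{eq:e},
  \begin{align*}
    \int\omega A_n\nabla e\cdot\nabla\bar e
    &=(A_n\nabla e,\nabla(\omega e-\vp))_D+R(\vp)
      -\int\bar e\,A_n\nabla e\cdot\nabla\omega\\
    &\lesssim h^{k+1}\nu+h^{k+1}(\nu+h^{k+1})+\nu(h\nu+h^{k+1})
      \lesssim h\nu^2+h^{2k+1}.
  \end{align*}
  As $\nu(D_3)\lesssim\|\nabla e\|_{L^2(D_3)}$, we have proved that
  \[
    \nu(D_3)\lesssim h^{1/2}\nu(D_1)+h^{k+1/2}.
  \]
  Applying this $2k+1$ times on shrinking balls gives
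  $\nu(D')\lesssim h^{k+1/2}$ for some fixed $D'$.

  Now construct $e$ and $w$ with $D_1=D'$, so that
  $\|e\|_{H^1(D_1)}\lesssim h^{k+1/2}$. For an element $K\subset D_3$,
  let $Q$ be the Taylor polynomial of $w$ of degree $k+1$ at a point of
  $K$. Since $z_n|_K\in P_k$, an inverse inequality gives
  \[
    |Q|_{H^{k+1}(K)}=|Q-z_n|_{H^{k+1}(K)}
    \lesssim h^{-k}\|\nabla(Q-z_n)\|_{L^2(K)}
    \lesssim h^{-k}\|\nabla e\|_{L^2(K)}+h|K|^{1/2}.
  \]
  Also $|w-Q|_{H^{k+1}(K)}\lesssim h|K|^{1/2}$. Summing squares, we
  obtain $|w|_{H^{k+1}(D_4)}\lesssim h^{1/2}$ for any fixed
  $D_4\Subset D_3$. Since $w=z_n+e$ converges weakly to $z$, all
  derivatives of $z$ of order $k+1$ vanish on $D_4$.
\end{proof}

\subsection{Decay of the excess}

The \emph{excess} of $v$ on a ball $B$ is its distance to a single
polynomial,
\[
  \varPhi(v,B)=\min_{U\in P_k(\RRR^d)}\|v-U\|_B .
\]
No boundary condition is imposed on $U$. Let
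$a_0(v,\vp)=(A_0\nabla v,\nabla\vp)$, where $A_0$ is any constant real
symmetric matrix with eigenvalues in $[\lambda^{-1},\lambda]$. By
integration by parts, $a_0(U,\cdot)\in\PP$ for $U\in P_k(\RRR^d)$.

\begin{lemma} \label{lem:decay}
  For all $\delta>0$ and $\gamma\ge1$ there is an $N_2$ such that the
  following holds for $N\ge N_2$. Let $B=B(x,r)$ with $x\in\omb$ and
  $\varLambda r\le r_0$. Suppose all elements meeting $B^*$ have
  $h_K\le2r/N$. Suppose $B\cap\om$ contains a ball of radius $r/\gamma$
  such that all elements meeting it are enriched and have
  $h_K\ge r/(\gamma N)$. Then, for all $v\in S$, $\pi\in\PP$ and $A_0$,
  \begin{equation} \label{eq:decay}
    \varPhi(v,B)\le\delta\,\varPhi(v,B^*)
    +N^{k+1}\|\pi-a_0(v,\cdot)\|_{W(B^*)^*}.
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose not. Then there are counterexamples with $N=N_n\to\infty$,
  whose data we mark by the index $n$. The statement is invariant under
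  dilations and rigid motions, so we may take $B$ to be the unit ball
  in the coordinates of (G4). Write $\om_n$ for the transformed domain
  and $D_s=B(0,s)$, so that $B=D_1$ and $B^*=D_\varLambda$.

  \emph{Step 1: Normalization.} We have
  $0<\varPhi(v_n,B)\le\varLambda\varPhi(v_n,B^*)$, so we may assume
  $\varPhi(v_n,B^*)=1$. Let $U_n$ attain this minimum and put
  $z_n=v_n-U_n$. Write $a_n$ for the $n$th form $a_0$, with matrix
  $A_n$, and replace $\pi_n$ by $\pi_n-a_n(U_n,\cdot)$. The failure
  of~\eqref{eq:decay} gives
  \begin{equation} \label{eq:normal}
    \|z_n\|_{B^*}=1,\qquad \varPhi(v_n,B)>\delta,\qquad
    \|\pi_n-a_n(z_n,\cdot)\|_{W(B^*)^*}\le\varLambda N_n^{-k-1}.
  \end{equation}
  In particular $\|\pi_n\|_{W(B^*)^*}$ is bounded. By
  Lemma~\ref{lem:poly}, $|\pi_n|_{D_3}$ is bounded.

  \emph{Step 2: The limit is a polynomial.} Within $B^*$, the domain
  $\om_n$ is given by $y_d>\psi_n(y')$. Replacing $\psi_n$ by
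  $\max(\psi_n,-\varLambda)$ and passing to a subsequence, we may assume
  that $\psi_n\to\psi$ locally uniformly, that $A_n\to A_\infty$, that
  the volume densities $g_n$ of $\pi_n$ converge to $g$, and that the
  centers of the enriched balls converge. Consider the open set
  $\{y\in B^*: y_d>\psi(y')\}$. Each of its points in $D_4$ is joined
  by a vertical segment to the disc $\{|y'|<4,\ y_d=4M+4\}$, and the
  segment and the disc lie in the set. So all these points belong to one
  component $O$. Along a further subsequence, $z_n\to z$ weakly in
  $H^1_{\mathrm{loc}}(O)$ and strongly in $L^2_{\mathrm{loc}}(O)$.

  Test~\eqref{eq:normal} with $I_1\xi$, where $\xi\in C_c^\infty(O)$. In
  the limit, $-\dive A_\infty\nabla z=g$ in $O$, so $z$ is real analytic
  in $O$. There is a fixed ball $D\Subset O$ that lies in the enriched
  balls for all large $n$. Lemma~\ref{lem:interior} applies on $D$ with
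  $h_n=2/N_n$, and shows that $z$ is a polynomial $Z\in P_k$ on an open
  set. By analyticity, $z=Z$ on all of $O$.

  Replace $U_n$, $z_n$ and $\pi_n$ by $U_n+Z$, $z_n-Z$ and
  $\pi_n-a_n(Z,\cdot)$. Then $\|z_n\|_{B^*}$ and $|\pi_n|_{D_3}$ remain
  bounded, the last two statements of~\eqref{eq:normal} are unchanged,
  and $z_n\to0$ in $L^2_{\mathrm{loc}}(O)$. It remains to show that
  $\|z_n\|_B\to0$, since this contradicts $\varPhi(v_n,B)>\delta$.

  \emph{Step 3: Convergence in $L^2$ up to the boundary.} Let $w_n$ be
  the product of $z_n$ with a fixed cutoff in $C_c^\infty(D_4)$ that
  equals $1$ on $D_3$. It is bounded in $H^1$ on the epigraph of
  $\psi_n$. On each vertical half-line in the epigraph,
  \[
    \sup|w_n|^2\le2\int|w_n|\,|\partial_dw_n|\,dy_d .
  \]
  So the integral of $|w_n|^2$ over the strip $\psi_n<y_d<\psi_n+t$ is
  $O(t)$. Above this strip, $w_n$ is supported in a fixed compact subset
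  of $O$ for large $n$. Hence $w_n\to0$ in $L^2$. The same inequality
  then shows that its trace tends to zero. Thus
  \begin{equation} \label{eq:L2}
    \|z_n\|_{L^2(D_3\cap\om_n)}+\|z_n\|_{L^2(D_3\cap\partial\om_n)}\to0 .
  \end{equation}

  \emph{Step 4: The Dirichlet values.} Let $F$ be a Dirichlet side that
  meets $D_2$. On $F$ we have $z_n=-U_n$, and by (G1), $F\cap D_3$
  contains a flat disc of radius $c_0$. By~\eqref{eq:L2} and the
  equivalence of norms on polynomials, $U_n$ and its tangential gradient
  are $o(1)$ on $F\cap D_{2+4\varLambda}$, uniformly in $F$. Any two
  points of the Dirichlet boundary in $D_2$ are joined by two segments
  in such sides, as in (G2). So the restriction of $z_n$ to that part
  of the boundary has supremum and Lipschitz constant $o(1)$. Extend it
  to a function $\zeta_n$ with $\|\zeta_n\|_{W^{1,\infty}(\RRR^d)}\to0$.
  If there is no such side, put $\zeta_n=0$.

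  \emph{Step 5: Convergence of the gradients.} Take
  $\chi\in C_c^\infty(D_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B$.
  Then $\vp_n=I_k(\chi(z_n-\zeta_n))$ belongs to $W(B^*)$ and is
  supported in $D_3$. Since $z_n|_K\in P_k$, interpolation and inverse
  estimates give
  \[
    \|\chi z_n-I_k(\chi z_n)\|_{H^1(K)}
    \lesssim h_K^k|K|^{1/2}\|z_n\|_{W^{k,\infty}(K)}
    \lesssim h_K\|z_n\|_{H^1(K)} .
  \]
  Also $I_k(\chi\zeta_n)\to0$ in $W^{1,\infty}$. Hence
  $\|\vp_n-\chi z_n\|_{H^1(\om_n)}\to0$. With~\eqref{eq:L2}, this shows
  that $\vp_n\to0$ in $L^2(\om_n)$ and in $L^2(\partial\om_n)$. As
  $|\pi_n|_{D_3}$ is bounded, $\pi_n(\vp_n)\to0$. Therefore,
  by~\eqref{eq:L2} and~\eqref{eq:normal},
  \[
    \int_{\om_n}\chi A_n\nabla z_n\cdot\nabla\bar z_n
    =a_n(z_n,\chi z_n)+o(1)=a_n(z_n,\vp_n)+o(1)=\pi_n(\vp_n)+o(1)\to0 .
  \]
  So $\|z_n\|_B\to0$, which is the desired contradiction.
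\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $c_1\le r_0/\varLambda^2$, so that $\varLambda^2\rho\le r_0$ and
$\kappa\varLambda\rho\le1$. Let $R=\ell-a(v,\cdot)$,
$\varPhi_i=\varPhi(v,B_i)$ and $\varPhi_i^*=\varPhi(v,B_i^*)$. No
constant hidden in $\lesssim$ below depends on $\delta$, $\gamma$ or
$N$.

\emph{Step 1: Large balls are controlled by small ones.} We claim that
\begin{equation} \label{eq:subadd}
  \sum_i(\varPhi_i^*)^2\lesssim\sum_i\varPhi_i^2 .
\end{equation}
Let $J(i)$ be the set of $j$ for which $B(x_j,\rho_j/2)$ meets
$B(x_i,\varLambda^2\rho_i)$. By the choice of $\theta$, such $j$ have
$\rho_i/2\le\rho_j\le2\rho_i$. So $J(i)$ has a bounded number of
members, and each $j$ belongs to a bounded number of the sets $J(i)$.
Let $Q_j$ attain $\varPhi_j$. Suppose the half balls with indices
$j,j'\in J(i)$ share a point of $\omb$. By (G1),
$B_j\cap B_{j'}\cap\om$ contains a ball of radius comparable to
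$\rho_i$. The equivalence of norms on polynomials then gives
$\|Q_j-Q_{j'}\|_{B_i^*}\lesssim\varPhi_j+\varPhi_{j'}$. By (G3), every
half ball that meets $B_i^*\cap\om$ is linked to the $i$th one by a
chain of such pairs in $J(i)$. These half balls cover $B_i^*\cap\om$,
so $\|v-Q_i\|_{B_i^*}\lesssim\sum_{j\in J(i)}\varPhi_j$. This
proves~\eqref{eq:subadd}.

\emph{Step 2: Freezing the data.} Fix $i$. Let $U$ attain
$\varPhi_i^*$, and let $\pi_i$ attain the $i$th minimum in
$\osc(\ell)$. Let $a_i$ be the form whose coefficients are the best
polynomial approximations in the definition of $\osc(a)$. Take
$A_0=A(x_i)$. By integration by parts,
$\pi_i'=\pi_i-a_i(U,\cdot)$ belongs to $\PP$, and so does
$\pi=\pi_i'+a_0(U,\cdot)$. We have
\[
  R-\big(\pi-a_0(v,\cdot)\big)
  =(\ell-\pi_i)-(a-a_0)(v-U,\cdot)-(a-a_i)(U,\cdot).
\]
We bound the last two terms in $V(B_i^*)^*$ by~\eqref{eq:cont}. In view
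of~\eqref{eq:coef}, the coefficients of both $a-a_0$ and $a-a_i$ are at
most $\varLambda\kappa\rho_i$, $\kappa$, $\kappa^2$ and $\kappa$ on
$B_i^*$. So either form, applied to $v-U$, gives
$O(\kappa\rho_i\varPhi_i^*)$. Moreover, $(a-a_i)(v,\cdot)$ is bounded by
a multiple of $\osc(a)\|v\|_{\kappa,i}$, where $\|\cdot\|_{\kappa,i}$ is
the $\kappa$-norm over $B_i^*\cap\om$. Writing $U=v-(v-U)$, we conclude
that
\begin{equation} \label{eq:freeze}
  \|R-(\pi-a_0(v,\cdot))\|_{V(B_i^*)^*}
  \lesssim\varTheta_i+\kappa\rho_i\varPhi_i^*,
\end{equation}
where
\[
  \varTheta_i=\|R\|_{W(B_i^*)^*}+\|\ell-\pi_i\|_{V(B_i^*)^*}
  +\osc(a)\|v\|_{\kappa,i}.
\]
Let $\varTheta$ be the sum in parentheses in~\eqref{eq:main}. Then
$\sum_i\varTheta_i^2\lesssim\varTheta^2$. For the first terms, this
follows by testing $R$ with the sum of its Riesz representatives in the
spaces $W(B_i^*)$, using the bounded overlap and
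$\kappa\varLambda\rho_i\le1$.

\emph{Step 3: Absorption.} By Assumption~\ref{asm:mesh},
Lemma~\ref{lem:decay} applies to each $B_i$ if $N\ge N_2$. Together
with~\eqref{eq:freeze} and $N^{k+1}\kappa\rho_i\le c_1$, it gives
\[
  \varPhi_i\lesssim(\delta+c_1)\varPhi_i^*+N^{k+1}\varTheta_i .
\]
Square, sum, and use~\eqref{eq:subadd}. We now fix $\delta$ and $c_1$
so small that the first term can be absorbed, and put
$N_0=\max(2N_1,N_2)$. Then
\begin{equation} \label{eq:excess}
  \sum_i(\varPhi_i^*)^2\lesssim N^{2k+2}\varTheta^2 .
\end{equation}

\emph{Step 4: From the excess to the residual.} Since
$\pi-a_0(v,\cdot)=\pi_i'-a_0(v-U,\cdot)$, estimate~\eqref{eq:freeze}
gives $\|R-\pi_i'\|_{V(B_i^*)^*}\lesssim\varTheta_i+\varPhi_i^*$. By
Lemma~\ref{lem:poly},
\[
  \|\pi_i'\|_{V(B_i)^*}\lesssim\|\pi_i'\|_{W(B_i^*)^*}
  \lesssim\varTheta_i+\varPhi_i^* ,
\]
and therefore $\|R\|_{V(B_i)^*}\lesssim\varTheta_i+\varPhi_i^*$. Take a
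smooth partition of unity $\chi_i$ on $\omb$, with $\chi_i$ supported in
$B_i$ and $|\nabla\chi_i|\lesssim1/\rho_i$. For $\vp\in V$, let
$\vp_h\in S$ be its Scott-Zhang interpolant. Since
$h_K\le\rho\le1/\kappa$ on $K$, we have
$\|\vp_h\|_\kappa\lesssim\|\vp\|_\kappa$ and
$\sum_i\|\chi_i(\vp-\vp_h)\|_{B_i}^2\lesssim\|\nabla\vp\|^2$. Hence,
by~\eqref{eq:excess},
\[
  |R(\vp)|\le|R(\vp_h)|+\sum_i|R(\chi_i(\vp-\vp_h))|
  \lesssim N^{k+1}\varTheta\,\|\vp\|_\kappa .
\]
This is~\eqref{eq:main}. \qed

\section{Application to DPG methods} \label{sec:dpg}

Throughout this section the hypotheses of Theorem~\ref{thm:main} hold.
We also assume that $v\mapsto a(v,\cdot)$ is an isomorphism from $V$
onto $V^*$, and we let $C_s$ be the norm of its inverse:
\begin{equation} \label{eq:Cs}
  \|v\|_\kappa\le C_s\|a(v,\cdot)\|_{V^*}\qquad\forall\,v\in V .
\end{equation}
Note that $C_s\gtrsim1$, and that $C_*$ does not depend on $C_s$.

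Let $Y=H^1(\oh)$ be the broken Sobolev space with the norm
$\|\cdot\|_\kappa$, derivatives being taken element by element. Extend
$a$ to $V\times Y$ in the same way. Given $\ell\in Y^*$, let $u\in V$
solve $a(u,\cdot)=\ell$ on $V$. Let $Y^r$ consist of the functions of
degree $k+1$ on the enriched elements and of degree $k$ on the others,
without continuity constraints. We use only that $W\subseteq Y^r$, so
any larger finite-dimensional subspace of $Y$ would do as well.

\subsection{The primal method}

The flux space is $\hX=\{\hat r\in Y^*:\hat r=0\text{ on }V\}$, and
\[
  b((w,\hat r),\vp)=a(w,\vp)-\hat r(\vp).
\]
With $\hat q=a(u,\cdot)-\ell\in\hX$, the pair $x=(u,\hat q)$ solves
$b(x,\cdot)=\ell$ on $Y$. Let $X_h=S\times\hX_h$, where $\hX_h$ is any
finite-dimensional subspace of $\hX$. The usual choice consists of the
functionals $\vp\mapsto\sum_K(\hat r_n,\vp)_{\partial K}$, where
$\hat r_n$ has degree $k-1$ on each facet, changes sign across interior
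facets, and vanishes on $\dN$. A DPG solution
$x_h=(u_h,\hat q_h)$ minimizes $\|\ell-b(\cdot,\cdot)\|_{(Y^r)^*}$ over
$X_h$. The minimum value $\eta$ is the built-in estimator. Let
\[
  E=\inf_{z_h\in X_h}\|b(x-z_h,\cdot)\|_{Y^*}
\]
be the best approximation error in the DPG energy norm. Clearly
$\eta\le E$. By~\eqref{eq:Cs}, the ideal method, which uses $Y$ in
place of $Y^r$, has an error of at most $C_sE$ in its first component.

\begin{theorem} \label{thm:primal}
  These statements hold for the primal method.
  \begin{enumerate}[\quad i)\;]
  \item The estimator is reliable:
    \[
      \|u-u_h\|_\kappa\le C_*C_s\big(\eta+\osc(\ell)
      +\osc(a)\|u_h\|_\kappa\big).
    \]
  \item If $2C_*C_s\osc(a)\le1$, and in particular for constant
    coefficients, then $u_h$ is unique and
    \[
      \|u-u_h\|_\kappa\le3C_*C_s\,E .
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  Fluxes vanish on $W\subseteq Y^r$. Hence
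  $\|\ell-a(u_h,\cdot)\|_{W^*}\le\eta$, and (i) follows
  from~\eqref{eq:Cs} and~\eqref{eq:main}.

  For (ii), apply~\eqref{eq:Cs} and~\eqref{eq:main} with $\ell=0$, and
  absorb the last term. This gives
  \begin{equation} \label{eq:stab}
    \|w\|_\kappa\le2C_*C_s\|a(w,\cdot)\|_{W^*}
    \le2C_*C_s\|b((w,\hat r),\cdot)\|_{(Y^r)^*}
    \qquad\forall\,(w,\hat r)\in X_h .
  \end{equation}
  Any two minimizers have the same residual in $(Y^r)^*$, so $u_h$ is
  unique. Let $z_h=(w,\hat r)$ attain $E$. Then
  $\|u-w\|_\kappa\le C_sE$ by~\eqref{eq:Cs}. The functional
  $b(x_h-z_h,\cdot)$ is an orthogonal projection of $b(x-z_h,\cdot)$ in
  $(Y^r)^*$, so its norm is at most $E$. By~\eqref{eq:stab},
  $\|u_h-w\|_\kappa\le2C_*C_sE$. The triangle inequality completes the
  proof.
\end{proof}

\begin{remark} \label{rem:helmholtz}
  For the Helmholtz equation on quasi-uniform meshes,
  Example~\ref{ex:meshes}(i) gives the statement made in the
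  introduction. For each $\veps>0$ there are $\tau>0$ and $C_*$, and a
  choice of at most a fraction $\veps$ of the elements of each fine
  mesh, such that Theorem~\ref{thm:primal} holds whenever
  $\kappa h\le\tau$. This includes trapping domains and wavenumbers
  arbitrarily close to a resonance. Moreover,
  by~\eqref{eq:stab}, the conforming pair $(S,W)$ has an inf-sup constant
  of at least $1/(2C_*C_s)$, although $\dim W\le(1+C\veps)\dim S$.
\end{remark}

\subsection{The ultraweak method}

In the ultraweak method~\cite{DG11}, a discrete trial function is a
tuple $z=(u_z,\sigma_z,\hat u_z,\hat q_z)$. Here $u_z$ and the
components of $\sigma_z$ are discontinuous piecewise polynomials of
degree $k-1$, $\hat u_z$ is the trace on the mesh facets of a function
in $S$, and $\hat q_z\in\hX_h$. Its residuals are
\begin{align*}
  R_1(\tau)&=\sum_K\big[(\sigma_z,\tau)_K+(u_z,\dive\tau)_K
             -\langle\hat u_z,\tau\cdot n\rangle_{\partial K}\big],\\
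  R_2(\vp)&=\ell(\vp)-(A\sigma_z,\nabla\vp)-(\beta\cdot\sigma_z+cu_z,\vp)
            -(\alpha\hat u_z,\vp)_{\dN}+\hat q_z(\vp).
\end{align*}
The test norm is
$(\|\tau\|^2+\kappa^{-2}\|\dive\tau\|^2+\|\vp\|_\kappa^2)^{1/2}$. Let
$E(z)$ be the dual norm of $(R_1,R_2)$ over $H(\dive,\oh)\times Y$. Let
$\eta(z)$ be its dual norm over $\vp\in Y^r$ and over $\tau$ in the
Raviart-Thomas space $RT_k(K)=P_k^d+xP_k$ on each element. A DPG
solution $x_h$ minimizes $\eta$. The error in the fields is
\[
  \err(z)=\|\nabla u-\sigma_z\|+\kappa\|u-u_z\| .
\]

\begin{theorem} \label{thm:uw}
  Suppose $\osc(a)=0$. Then the two field components of $x_h$ are
  unique, and
  \[
    \err(x_h)\lesssim C_*C_s\inf_zE(z),\qquad
    \err(x_h)\lesssim C_*C_s\big(\eta(x_h)+\osc(\ell)\big).
  \]
\end{theorem}
\begin{proof}
  We first show that, for $\xi\in P_{k-1}(K)^d$,
  \begin{equation} \label{eq:RT}
    \min_{p\in P_k\cap H_0^1(K)}\|\xi-\nabla p\|_{L^2(K)}\lesssim
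    \sup_{0\ne\tau\in RT_k(K),\ \dive\tau=0}
    \frac{|(\xi,\tau)_K|}{\|\tau\|_{L^2(K)}} .
  \end{equation}
  Suppose the right hand side vanishes. Since $\dive$ maps $RT_k(K)$
  onto $P_k$, there is a $p\in P_k$ with
  $(\xi,\tau)_K=-(p,\dive\tau)_K$ for all $\tau\in RT_k(K)$. That is,
  $(\xi-\nabla p,\tau)_K+\langle p,\tau\cdot n\rangle_{\partial K}=0$.
  The interior moments of $\tau$ of degree $k-1$ and the facet moments of
  $\tau\cdot n$ of degree $k$ can be prescribed independently. So
  $\xi=\nabla p$ and $p=0$ on $\partial K$. This proves~\eqref{eq:RT} on
  the reference element, by finite dimensionality. The general case
  follows by mapping $\xi$ covariantly and $\tau$ by the Piola map.

  Given $z$, choose $w\in S$ with trace $\hat u_z$ so as to minimize
  $\|\sigma_z-\nabla w\|$. On each element,
  \[
    R_1(\tau)=(\sigma_z-\nabla w,\tau)_K+(u_z-w,\dive\tau)_K .
  \]
  So~\eqref{eq:RT} gives $\|\sigma_z-\nabla w\|\lesssim\eta(z)$. Next,
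  choose $\tau\in RT_k(K)$ with $\dive\tau=\kappa^2(u_z-w)$ and
  $\|\tau\|_{L^2(K)}\lesssim h_K\|\dive\tau\|_{L^2(K)}$. Since
  $\kappa h_K\le1$, this gives $\kappa\|u_z-w\|\lesssim\eta(z)$.
  Consequently,
  \[
    |\ell(\vp)-a(w,\vp)-R_2(\vp)|\lesssim\eta(z)\|\vp\|_\kappa
    \quad\forall\,\vp\in V,
    \qquad
    \err(z)\lesssim\eta(z)+C_s\|\ell-a(w,\cdot)\|_{V^*}.
  \]
  Estimating the last norm directly, and then by~\eqref{eq:main}, we get
  \begin{equation} \label{eq:uw2}
    \err(z)\lesssim C_sE(z),\qquad
    \err(z)\lesssim C_*C_s\big(\eta(z)+\osc(\ell)\big).
  \end{equation}
  The choice $z=x_h$ gives the second estimate of the theorem. With
  $\ell=0$, the second bound in~\eqref{eq:uw2} controls the fields of any
  discrete tuple by its discrete residual, which gives uniqueness. Apply
  this to $x_h-z$, whose discrete residual for $\ell=0$ is at most
  $E(z)$, by the projection property used in Theorem~\ref{thm:primal}.
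  Adding the first bound in~\eqref{eq:uw2} proves the first estimate.
\end{proof}

\subsection{Saturation}

Consider $-\Delta u=f$ with $u=0$ on $\partial\om$, so that $\kappa=1$,
$\osc(a)=0$ and $\ell=(f,\cdot)$. Let $u_S$ and $u_W$ be the Galerkin
approximations in $S$ and $W$.

\begin{corollary} \label{cor:sat}
  There is a $C\lesssim C_*$, $C\ge1$, such that
  \[
    \|\nabla(u-u_W)\|^2\le(1-C^{-2})\|\nabla(u-u_S)\|^2+\osc(\ell)^2 .
  \]
  The same holds with the full Lagrange space of degree $k+1$ in place
  of $W$.
\end{corollary}
\begin{proof}
  We have $\|\ell-a(u_S,\cdot)\|_{W^*}\le\|\nabla(u_W-u_S)\|$.
  By~\eqref{eq:main} and the Poincar\'e inequality,
  $\|\nabla(u-u_S)\|^2\le C^2(\|\nabla(u_W-u_S)\|^2+\osc(\ell)^2)$. Now
  use $\|\nabla(u-u_W)\|^2=\|\nabla(u-u_S)\|^2-\|\nabla(u_W-u_S)\|^2$.
  Enlarging $W$ only decreases the left hand side of the claim.
\end{proof}

No regularity of $u$ is assumed, so corner and edge singularities are
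allowed. If $f$ is a polynomial, we can choose $m$ so that the
oscillation term is absent.

\section{Limits to the reduction} \label{sec:limits}

We first explain why the proof had to be nonlocal.

\begin{example} \label{ex:nofortin}
  Let $K$ be an interior tetrahedron, and consider the primal method for
  the Laplace equation. An element-wise Fortin operator must preserve
  the functionals
  $\vp\mapsto(\nabla w,\nabla\vp)_K-(\hat r_n,\vp)_{\partial K}$, where
  $w\in P_k$ and $\hat r_n$ has degree $k-1$ on each facet. Integrating
  by parts, we see that these are exactly the interior moments of degree
  $k-2$ and the facet moments of degree $k-1$. They span a space of
  dimension $\binom{k+1}{3}+2k(k+1)$. This exceeds
  $\dim P_{k+1}=\binom{k+4}{3}$ when $k^2-5k-8>0$, that is, when
  $k\ge7$. Then one of these functionals is nonzero but vanishes on
  $P_{k+1}$, so no such operator into $P_{k+1}$ exists.
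\end{example}

Remark~\ref{rem:helmholtz} allows the conforming test space to exceed
the trial space by an arbitrarily small fixed fraction. The next theorem
shows that no test space containing $S$ can do better.

\begin{theorem} \label{thm:lower}
  Let $\dD=\partial\om$ and
  $a(v,\vp)=(\nabla v,\nabla\vp)-\kappa^2(v,\vp)$, and consider
  quasi-uniform meshes of size $h$. For all $C_*,\tau>0$ there are
  $\veps,h_0>0$ with the following property. Suppose $h\le h_0$, and let
  $W$ be any finite-dimensional space with $S\subseteq W\subset V$ such
  that
  \begin{equation} \label{eq:hyp}
    \|a(v,\cdot)\|_{V^*}\le C_*\|a(v,\cdot)\|_{W^*}
    \qquad\forall\,v\in S,\quad 1\le\kappa\le\tau/h .
  \end{equation}
  Then $\dim W\ge(1+\veps)\dim S$.
\end{theorem}
\begin{proof}
  Let $n(s)$ be the number of Galerkin eigenvalues of $-\Delta$ in $S$
  that do not exceed $s^2$. By the min-max principle, $n(s)\le Cs^d$.
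  Interpolants of disjoint bumps of width comparable to $1/s$ show that
  $n(s)\ge c_2s^d$ when $s$ is large and $sh$ is below a fixed number.
  Take $s=\tau'/h$ with a small fixed $\tau'\le\tau$. There is then a
  fixed $\mu\in(0,1)$ such that $(\mu^2s^2,s^2]$ contains at least
  $c_2s^d/2$ eigenvalues.

  For $\mu s\le\kappa\le s$ we claim that
  \begin{equation} \label{eq:below}
    \kappa\|v\|\le C_2\|a(v,\cdot)\|_{V^*}\qquad\forall\,v\in S,
  \end{equation}
  with $C_2$ independent of $h$. Indeed, put $p=\Delta v+\kappa^2v$ on
  each element. Then $v=\sum_{j\ge0}(-1)^j\kappa^{-2j-2}\Delta^jp$, a
  finite sum. Since $\kappa h\ge\mu\tau'$, inverse inequalities give
  $\|v\|\le C\kappa^{-2}\|p\|$. Testing with the product of $p$ and the
  element bubbles gives $\|p\|\le C\kappa\|a(v,\cdot)\|_{V^*}$. This
  proves~\eqref{eq:below}.

  Fix an integer $J>C_*C_2/\mu^2$ and divide $(\mu^2s^2,s^2]$ into $J$
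  equal intervals. One of them contains at least $c_2s^d/(2J)$
  eigenvalues. Let $\kappa^2$ be its right endpoint, so that
  $\kappa\ge1$ for small $h$. Let $G$ be the span of the corresponding
  eigenfunctions. For $v\in G$ and $\vp\in S$,
  \[
    |a(v,\vp)|\le\frac{s^2}{J}\|v\|\,\|\vp\|
    \le\frac{\kappa\|v\|}{\mu^2J}\,\|\vp\|_\kappa .
  \]
  Suppose $\dim G>\dim W-\dim S$. Then for some nonzero $v\in G$, the
  functional $a(v,\cdot)$ vanishes on the orthogonal complement of $S$ in
  $W$. Hence
  $\|a(v,\cdot)\|_{W^*}=\|a(v,\cdot)\|_{S^*}\le\kappa\|v\|/(\mu^2J)$,
  which contradicts~\eqref{eq:hyp} and~\eqref{eq:below}. So
  $\dim W-\dim S\ge c_2s^d/(2J)$. Since $\dim S\le Ch^{-d}$, the theorem
  follows.
\end{proof}

We do not know whether, with all elements enriched, the lower bound on
$h_K$ in Assumption~\ref{asm:mesh}(b) can be dropped. It excludes large
elements around which the mesh becomes much finer in every direction.

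\end{document}
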